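\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs,enumitem}
\usepackage[a4paper]{geometry}
\setenumerate[1]{label={\arabic*)}}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\QAlg}{QAlg}
\DeclareMathOperator{\LAlg}{LAlg}
\DeclareMathOperator{\Mon}{Mon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\newcommand{\GCov}{G\textup{-Cov}}
\newcommand{\BG}{\mathrm{B}G}
\newcommand{\Monreg}{\Mon^G_{R,\mathrm{reg}}}
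\newcommand{\cA}{\mathscr{A}}
\newcommand{\cB}{\mathscr{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{Ramified Galois covers via the regular representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of Tonini's description of ramified Galois covers by
monoidal functors and of its two applications: the reducibility of the stack of
$G$-covers for nonabelian linearly reductive $G$, and the characterization of
tame covers in codimension $1$. The proofs need no sheafification of functors,
no lifting of representations and no \'etaleness of induction.
\end{abstract}

\maketitle

\section*{Introduction}

Fix a commutative ring $R$ and a finite locally free group scheme $G$ over it.
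A \emph{cover} is a finite locally free morphism $f\colon X\to T$. It is a
\emph{$G$-cover} if $G$ acts on $X$ over $T$ and the representation $f_*\cO_X$
is fppf locally the regular one. Tonini introduced the stack $\GCov$ of these
objects in \cite{Ton13a}, where he showed that it is algebraic and that the
torsors form an open substack $\BG$. It sits inside the stack $\LAlg^G_R$ of
finite locally free algebras with an action of $G$.

Write $\Loc^GR$ for the representations of $G$ on finite projective
$R$-modules, and $\Loc T$ for the vector bundles on $T$. Let $\Mon^G_R$ be the
stack whose objects over $T$ are the exact $R$-linear lax monoidal functors
$\Gamma\colon\Loc^GR\to\Loc T$, and let $\Monreg$ be the substack where
$\rk\Gamma_V=\rk V$ for all $V$. Classical Tannaka duality \cite{DM82, Sch13}
identifies torsors with the strong monoidal functors, through the map
$\Delta\colon(s\colon T\to\BG)\mapsto s^*$. For any algebra $\cA$ with an action
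of $G$ we put
\[
\Omega^{\cA}_V=(V\otimes\cA)^G,
\]
and we write $\Omega^f$ when $\cA=f_*\cO_X$. The group $G$ is \emph{linearly
reductive} if $(-)^G$ is exact. Such a group is \emph{good} if some finite set
$I_G\subseteq\Loc^GR$ restricts bijectively, at each geometric point, to a set
of representatives of the irreducible representations.

The purpose of this paper is to simplify the proofs of Theorems A, B and C of
\cite{Ton15}. We keep their letters and their full generality. The first is the
main one.

\begin{mainthm}\label{A}
The rule $f\mapsto\Omega^f$ defines an open immersion
$\widetilde\Delta\colon\GCov\to\Mon^G_R$ which factors through $\Monreg$ and
agrees with $\Delta$ on $\BG$. When $G$ is linearly reductive, moreover:
\begin{enumerate}
\item $\cA\mapsto\Omega^{\cA}$ is an equivalence $\LAlg^G_R\to\Mon^G_R$;
\item $\GCov$ is open and closed in $\LAlg^G_R$;
\item if $G$ is good, the image of $\widetilde\Delta$ is $\Monreg$.
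\end{enumerate}
\end{mainthm}

The proof in \cite{Ton15} takes the correspondence between algebras and functors
from the sheafification theory of \cite{Ton14}. For 2) it shows that $G$ is fppf
locally good, by lifting representations with gerbes, Grothendieck's existence
theorem and Artin approximation \cite[1.13--1.15]{Ton15}. We recover an algebra
from its functor by evaluating at the regular representation. This is Nori's
method for torsors \cite{Nor76}, and a representation-theoretic proof of the
correspondence is already in Tonini's thesis \cite[Chapter 4]{Ton13b}, so we
claim no novelty for this step. The gain is in 2), where we lift nothing: the
locally constant function
\[
\rk(\cA^\vee\otimes\cA)^G-2\rk\cA+\rk G
\]
is a sum of squares, and its zero locus is $\GCov$.

\begin{mainthm}\label{B}
Suppose that $G$ is linearly reductive and not abelian. Then $\GCov$ is
reducible. If $\Spec R$ is connected, it stays reducible after base change to any
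nonempty $R$-scheme.
\end{mainthm}

This is \cite[Theorems B and 3.3]{Ton15}, and it first appeared in
\cite[Theorem 4.3.1]{Ton13b}. The argument in \cite{Ton15} uses
Theorem~\ref{A}, the \'etaleness of induction between stacks of algebras, a
descent through subgroups based on the Miller--Moreno solvability theorem, and
the representation theory of an extension of a cyclic group by an abelian one. We
borrow Tonini's idea of inducing a square-zero algebra from an abelian subgroup
$H$, but need none of these four ingredients. Instead we write down an open
substack without torsors. It consists of the covers $X$ for which the eigensheaf
of a given character of $H$ vanishes at some point of $X/H$. A lemma of Zassenhaus
\cite{Zas52}, whose counting proof we include, supplies $H$.

For the last theorem, let $s_f$ be the discriminant of a cover $f$, that is, the
determinant of its trace form. If $f$ is a $G$-cover of $Y$, the pairing
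$\Omega^f_V\otimes\Omega^f_{V^\vee}\to\Omega^f_{V\otimes V^\vee}\to\Omega^f_R=\cO_Y$
gives a map $\xi_{f,V}\colon\Omega^f_{V^\vee}\to(\Omega^f_V)^\vee$ between bundles
of equal rank. Call its determinant $s_{f,V}$. Let $\cZ_G$ be the schematic
closure of $\BG$ in $\GCov$.

\begin{mainthm}\label{C}
Suppose that $G$ is \'etale. Let $f\colon X\to Y$ be a cover of an integral
Noetherian $R$-scheme, with an action of $G$ such that $X/G=Y$. Let $q\in Y$ be a
regular point of codimension $1$, with valuation $v_q$. These conditions are
equivalent:
\begin{enumerate}
\item every point of $X$ over $q$ is regular, with ramification index invertible
in $k(q)$ and residue field separable over $k(q)$;
\item $v_q(s_f)<\rk f$;
\item on some \'etale neighborhood $(U,q')$ of $q$ the group $G$ is constant and
$X_U=\Spec\ind_H^G\cB$, where
\begin{itemize}
\item $H_0\lhd H$ are the geometric stabilizers of a generic point of $X$ and of
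a point over $q$ respectively, and $H/H_0$ is cyclic of order invertible in
$k(q)$;
\item $\Spec\cB$ is an $H/H_0$-cover of $U$, generically a torsor, and $\cB_{q'}$
is a regular local ring.
\end{itemize}
\end{enumerate}
Assume that they hold. Then $f$ is generically a $G$-torsor exactly when
$\rk f=\rk G$. In that case $f$ is a $G$-cover near $q$, and the geometric
stabilizers over $q$ are cyclic and linearly reductive. The equality
$\rk f=\rk G$ holds whenever $G$ is constant, $G$ acts faithfully and the generic
fiber of $f$ is connected.

When $G$ is linearly reductive and $\rk f=\rk G$, conditions \textup{1)--3)}
imply $f\in\cZ_G(Y)$, and they are equivalent to each of the following:
\begin{enumerate}[start=4]
\item $f$ is a $G$-cover and $v_q(s_{f,V})\le\rk_q(V/V^G)$ for all $V\in\Loc^GR$;
\item $f$ is a $G$-cover and the maximal ideal of $\cO_{Y,q}$ kills
$(\Coker\xi_{f,V})_q$ for all $V\in\Loc^GR$.
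\end{enumerate}
If $G$ is good, one may restrict to $V\in I_G$ in \textup{4)} and \textup{5)}.
\end{mainthm}

The proof in \cite{Ton15} rests on the \'etaleness of induction and on the
discriminant criterion of \cite{Ton17}, which has antecedents in
\cite{Buh80, Bro83}. We prove the criterion that we need in a few lines, and then
compute with the equation $t^n=\pi$.

Sections 1, 2 and 3 contain the proofs of Theorems \ref{A}, \ref{B} and \ref{C}
respectively. Besides the two foundational facts from \cite{Ton13a} recalled
above and textbook material, we quote only the structure of linearly reductive
groups over an algebraically closed field, in Lemma~\ref{subgroup}.

\section*{Notation}

Algebras are commutative. \emph{Monoidal} means lax symmetric monoidal, with
unit. We write $\QCoh^GT$ and $\QAlg^GT$ for quasi-coherent modules and algebras
on $T$ with an action of $G$, and we identify a cover with its algebra.

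Let $L=R[G]$ be the coordinate ring of $G$, with comultiplication $\delta$ and
counit $\varepsilon$. With the coaction $\delta$ it is the regular representation.
The antipode allows one to write a coaction on either side. We write
$\rho\colon V\to V\otimes L$ for $V\in\Loc^GR$, and
$\lambda\colon\cF\to L\otimes\cF$ for $\cF\in\QCoh^GT$. Then
\begin{equation}\label{kernel}
\Omega^{\cF}_V=(V\otimes\cF)^G=\Ker\bigl(\rho\otimes\id-\id\otimes\lambda\colon
V\otimes\cF\to V\otimes L\otimes\cF\bigr).
\end{equation}
The coactions give isomorphisms
\begin{equation}\label{counit}
\lambda\colon\cF\xrightarrow{\ \sim\ }(L\otimes\cF)^G,\qquad
\rho\colon V_T\xrightarrow{\ \sim\ }(V\otimes L_T)^G,
\end{equation}
as one sees by applying $\varepsilon$ to the equation defining the kernel.

For an open and closed subgroup $H\subseteq G$ and a representation $B$ of $H$,
the induced representation $\ind_H^GB$ consists of the morphisms
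$\phi\colon G\to B$ with $\phi(hx)=h\phi(x)$ for $h$ in $H$. The group $G$ acts by
right translation. If $B$ is an algebra, so is $\ind_H^GB$.

\section{Monoidal functors via the regular representation}

This section contains the proof of Theorem~\ref{A}. To begin with, $G$ is any
finite locally free group scheme over $R$.

\begin{prop}\label{reconstruction}
The functor $\cA\mapsto\Omega^{\cA}$ is an equivalence from $\QAlg^GT$ to the
category of $R$-linear monoidal functors $\Loc^GR\to\QCoh T$ that are left exact
on short exact sequences. A quasi-inverse is $\Gamma\mapsto\Gamma_L$.
\end{prop}

\begin{proof}
The multiplication and unit of $\cA$ make $\Omega^{\cA}$ monoidal. It is left
exact by \eqref{kernel}, since short exact sequences in $\Loc^GR$ split over $R$.

Conversely, let $\Gamma$ be given. If $P$ is a finite projective module with
trivial action, the maps $p\otimes-\colon V\to P\otimes V$, for $p\in P$, induce
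a natural map $P\otimes\Gamma_V\to\Gamma_{P\otimes V}$. It is an isomorphism,
because $P$ is a summand of a finite free module, and it respects the monoidal
structure by naturality. Write $\underline V$ for $V$ with the trivial action.
The maps $\rho\colon V\to\underline V\otimes L$ and
$\delta\colon L\to\underline L\otimes L$ are equivariant. Applying $\Gamma$ to
the multiplication, the unit and $\delta$, we make $\cA=\Gamma_L$ an algebra with
coaction $\lambda=\Gamma_\delta\colon\cA\to L\otimes\cA$. Each axiom for $\cA$ is
the image under $\Gamma$ of the same axiom for $L$.

Now consider the complex in $\Loc^GR$
\[
0\longrightarrow V\xrightarrow{\ \rho\ }\underline V\otimes L
\xrightarrow{\ d\ }\underline V\otimes\underline L\otimes L,
\qquad d=\rho\otimes\id-\id\otimes\delta .
\]
The identities $(\id\otimes\varepsilon)\rho=\id$ and
$(\id\otimes\id\otimes\varepsilon)d=\rho(\id\otimes\varepsilon)-\id$ show that
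$\rho$, and the map induced by $d$ on $\Coker\rho$, are split injections of
$R$-modules. So the complex is spliced from two short exact sequences in
$\Loc^GR$, and it stays exact under $\Gamma$. By \eqref{kernel}, this says that
$\Gamma_\rho$ is an isomorphism $\Gamma_V\to\Omega^{\cA}_V$. It is natural in $V$
and $\Gamma$. It is monoidal because $\rho_{V\otimes W}$ is
$\rho_V\otimes\rho_W$ followed by the multiplication of $L$, and $\rho_R$ is the
unit of $L$.

In the other direction, for any $\cA\in\QAlg^GT$ the isomorphism
$\lambda\colon\cA\to\Omega^{\cA}_L$ of \eqref{counit} is a map of algebras, and it
is equivariant by coassociativity.
\end{proof}

\begin{lem}\label{open}
$\GCov$ is open in $\LAlg^G_R$. Its points over an algebraically closed field $k$
are the algebras isomorphic to $L_k$ as representations.
\end{lem}

\begin{proof}
Let $\cA\in\LAlg^G_R(T)$. By \eqref{counit}, equivariant linear maps $\cA\to L_T$
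are the same as sections of $\cA^\vee$, also after base change. Hence the
equivariant linear isomorphisms are represented by an open subscheme $I$ of the
total space of $\cA^\vee$. As $I\to T$ is smooth, its image $U$ is open, and a map
$T'\to T$ lifts to $I$ fppf locally exactly when it factors through $U$. For
$T=\Spec k$, the scheme $I$ has a $k$-point as soon as it is nonempty.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}, general case]
By Proposition~\ref{reconstruction}, the map of stacks
\[
E\colon\Mon^G_R\to\LAlg^G_R,\qquad\Gamma\mapsto\Gamma_L,
\]
is fully faithful. Its essential image consists of those $\cA$ for which
$\Omega^{\cA}$ is exact with values in $\Loc T$. Let $\cA$ be a $G$-cover. Kernels
commute with flat base change, so by \eqref{counit} the linear functor
$\Omega^{\cA}$ is fppf locally $V\mapsto V_T$. It therefore lies in $\Monreg$.
Thus $\widetilde\Delta$ is an equivalence from $\GCov$ to $E^{-1}(\GCov)$, which
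is open by Lemma~\ref{open}. Finally, if $f\colon X\to T$ is the torsor classified
by $s$, then $s^*V$ is the descent of $V\otimes\cO_X$ along $f$, which is
$\Omega^f_V$, compatibly with tensor products.
\end{proof}

Next we recall the Reynolds operator.

\begin{lem}\label{reynolds}
If $G$ is linearly reductive, then on every $R$-scheme $T$ the functor
$(-)^G\colon\QCoh^GT\to\QCoh T$ is exact, commutes with base change and preserves
vector bundles. For a vector bundle $\cF$, the quotient $\cF/\cF^G$ is one too.
\end{lem}

\begin{proof}
Evaluation at $1$ is an equivariant surjection $L^\vee\to R$, so there is an
invariant $w\in L^\vee$ with $w(1)=1$. Invariance means
$(w\otimes\id)\delta=w(-)1$. It follows that $(w\otimes\id)\lambda$ is a projector
of $\cF$ onto $\cF^G$. This projector is functorial in $\cF$ and commutes with
base change, which gives all the claims.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}, linearly reductive case]
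Let $\cA\in\LAlg^G_R(T)$. By Lemma~\ref{reynolds}, $\Omega^{\cA}$ is exact with
values in $\Loc T$. So $E$ is an equivalence, which proves 1).

At a geometric point $\Spec k\to T$, representations are semisimple. Let the
irreducible ones $W_i$ have dimensions $d_i$, and multiplicities $m_i$ in $\cA_k$.
By \eqref{counit}, $W_i$ has multiplicity $d_i$ in $L_k$. Using
Lemma~\ref{reynolds}, we find at this point
\[
\rk(\cA^\vee\otimes\cA)^G-2\rk\cA+\rk G
=\sum_i m_i^2-2\sum_i m_id_i+\sum_i d_i^2=\sum_i(m_i-d_i)^2 .
\]
The left side is locally constant on $T$, and the right side vanishes exactly when
$\cA_k\simeq L_k$. With Lemma~\ref{open} this proves 2).

If $G$ is good, each $W_i$ is $V_k^\vee$ for some $V\in I_G$, and then
$m_i=\rk\Omega^{\cA}_V$ and $d_i=\rk V$. So $\Omega^{\cA}\in\Monreg$ forces
$m_i=d_i$ for all $i$ at every geometric point. This proves 3).
\end{proof}

\section{Reducibility of $\GCov$ via a missing character}

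Here we prove Theorem~\ref{B}. Until the final proof, the base is an algebraically
closed field $k$. If $g\in G(k)$ normalizes a subgroup $H$ and $\chi$ is a
character of $H$, we put $\chi^g(h)=\chi(ghg^{-1})$.

\begin{lem}\label{subgroup}
Let $G$ be linearly reductive and not abelian. There are an open and closed
diagonalizable subgroup $H$, an element $g\in G(k)$ normalizing $H$, and a
character $\chi$ of $H$ with $\chi^g\ne\chi$.
\end{lem}

\begin{proof}
An automorphism of a diagonalizable group is determined by its effect on
characters, so we only need $g$ to normalize $H$ without centralizing it. By
Nagata's theorem (see \cite[\S2]{AOV08}), $G=G^0\rtimes Q$, where the identity
component $G^0$ is diagonalizable and $Q$ is a finite group of order invertible in
$k$. If $Q$ acts nontrivially on $G^0$, take $H=G^0$. Otherwise $G=G^0\times Q$
and $Q$ is not abelian. We then take $H=G^0\times C$, where $C\subseteq Q$ is an
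abelian subgroup not centralized by its normalizer. The existence of $C$ is
Zassenhaus's lemma, which has the following classical proof.

Passing to a minimal nonabelian subgroup, assume that all proper subgroups of $Q$
are abelian. Let $Z$ be the center, and let $C$ range over the centralizers of
noncentral elements. Each $C$ is abelian and is the centralizer of every element
of $C\setminus Z$. Hence the sets $C\setminus Z$ partition $Q\setminus Z$. If some
$C$ is normalized by an element outside it, we are done. If not, the conjugates of
any one $C\setminus Z$ cover
\[
[Q:C]\,(|C|-|Z|)=|Q|-[Q:C]\,|Z|
\]
elements. This number is less than $|Q|-|Z|$, so there are at least two conjugacy
classes of subgroups $C$. It is also at least $|Q|/2$, since $|C|\ge2|Z|$. Thus
$|Q\setminus Z|\ge|Q|$, which is absurd.
\end{proof}

\begin{prop}\label{missing}
Let $G$ be a finite group scheme over $k$ admitting $H$, $g$, $\chi$ as in
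Lemma~\ref{subgroup}. Then $\GCov$ has a nonempty open substack disjoint from
$\BG$.
\end{prop}

\begin{proof}
Decompose a $G$-cover of $T$ under the characters of $H$, as
$\cA=\bigoplus_\psi\cA_\psi$. The summand $\cA^H$ is locally free, so
$p\colon\Spec\cA^H\to T$ is a cover, and in particular an open map. The
$\cA^H$-module $\cA_\chi$ is finitely generated, so its support is closed and
commutes with base change. The open sets
\[
p\bigl(\Spec\cA^H\setminus\Supp\cA_\chi\bigr)\subseteq T
\]
therefore commute with base change, and they define an open substack $\cU$ of
$\GCov$.

To see that $\cU$ contains no torsor, it is enough to look at the trivial one,
$\cA=k[G]$. Since $G$ is the disjoint union of the cosets of $H$, this algebra is
$H$-equivariantly a product of copies of $k[H]$. Hence $\cA_\chi$ is free of rank
one over $\cA^H$, and has full support.

It remains to find a point of $\cU$. Write $k_\psi$ for the line on which $H$ acts
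by $\psi$. In $k[H]=\bigoplus_\psi k_\psi$, replace $k_\chi$ by a second copy of
$k_{\chi^g}$, and call the resulting representation $B$. Neither $\chi$ nor
$\chi^g$ is trivial, so $B=k\oplus F$, where $F$ is a sum of nontrivial
characters. Make $B$ an algebra by setting $F^2=0$, and let $A=\ind_H^GB$. The map
$\phi\mapsto\phi(g\,\cdot)$ is an isomorphism
$\ind_H^Gk_\chi\to\ind_H^Gk_{\chi^g}$. So, as representations,
\[
A\simeq\bigoplus_\psi\ind_H^Gk_\psi=k[G],
\]
and $A$ is a $G$-cover. Restricting functions to $H$ and to $G\setminus H$ gives an
$H$-equivariant decomposition of algebras $A=B\times B'$. At the point
$\Spec B^H$ of $\Spec A^H$, the stalk of $A_\chi$ is $B_\chi=0$. Thus
$A\in\cU(k)$.
\end{proof}

\begin{rem}
Proposition~\ref{missing} does not require linear reductivity. It shows, for
example, that the stack of $S_3$-covers is reducible in characteristic $2$.
\end{rem}

\begin{proof}[Proof of Theorem \ref{B}]
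Let $G$ act on $L$ by conjugation, and put $N=L/L^G$ for this action. By
Lemma~\ref{reynolds}, $N$ is locally free and commutes with base change, and $G_S$
is abelian exactly when $N_S=0$. Thus $N\ne0$, and if $\Spec R$ is connected then
$N_S\neq0$ for every nonempty $S$. It suffices to show that
$\cX=\GCov\times_RS$ is reducible whenever $N_S\ne0$.

Suppose that $\cX$ is irreducible. Then so is its image $S$. Let $\eta$ be the
generic point of $S$ and $k$ an algebraic closure of $k(\eta)$. As $N_S$ has
constant positive rank, $G_k$ is not abelian. The trivial torsor over $k(\eta)$ is
the generic point of the open substack $\BG_S$, hence of $\cX$, hence of the fiber
$\cX_\eta$. The map $\cX_k\to\cX_\eta$ comes from a field extension, so it is open.
Therefore every nonempty open substack of $\cX_k$ contains a torsor. This
contradicts Lemma~\ref{subgroup} and Proposition~\ref{missing}.
\end{proof}

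\section{Tame covers in codimension $1$}

We turn to Theorem~\ref{C} and adopt its hypotheses. Let $O$ be the strict
Henselization of $\cO_{Y,q}$. It is a discrete valuation ring (DVR) with separably
closed residue field $\kappa$. Denote by $K$ its fraction field, by $v$ its
valuation, and by $\pi$ a uniformizer taken from $\cO_{Y,q}$.

\begin{lem}\label{disc}
For a local $O$-algebra $B$, free of finite rank $n$ and with discriminant $s_B$,
these conditions are equivalent:
\begin{enumerate}[label={\alph*)}]
\item $v(s_B)<n$;
\item $n\in O^*$ and $B$ is a DVR;
\item $n\in O^*$ and $B\simeq O[t]/(t^n-\pi)$.
\end{enumerate}
\end{lem}

\begin{proof}
The residue field of $B$ is purely inseparable over $\kappa$, of degree dividing
$n$. So it equals $\kappa$ when $n\in O^*$. In all cases $B\otimes\overline\kappa$
is local, and its trace is $n$ times its residue map.

b)$\Rightarrow$c). The element $\pi$ has valuation $n$ in $B$, and units of $B$
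are $n$-th powers by Hensel's lemma. So $\pi=t^n$ for a uniformizer $t$ of $B$,
and $1,t,\dots,t^{n-1}$ is a basis by Nakayama's lemma.

c)$\Rightarrow$a). In this basis $s_B=\pm n^n\pi^{n-1}$.

a)$\Rightarrow$b). If $n\notin O^*$, all traces lie in $\pi O$ and $v(s_B)\ge n$.
Hence $n\in O^*$, and the maximal ideal $\fm$ of $B$ has colength $1$ and satisfies
$\tr(\fm)\subseteq\pi O$. The trace form on $B_K$ is nondegenerate, and the dual
lattice $B^\dagger$ of $B$ satisfies
\[
B\subseteq\pi^{-1}\fm\subseteq B^\dagger .
\]
The first inclusion has colength $n-1$, and the composite has colength
$v(s_B)\le n-1$. So $B^\dagger=\pi^{-1}\fm$. We finish with the usual test for a
DVR. A nonzero element of the socle of $B/\pi B$ gives $y\in\pi^{-1}B\setminus B$
with $y\fm\subseteq B$. If $y\fm\subseteq\fm$, then $yB^\dagger\subseteq B^\dagger$,
so $\tr(yB^\dagger)\subseteq O$ and $y\in B^{\dagger\dagger}=B$, which is false.
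Hence $y\fm=B$. Thus $\fm$ is generated by the nonzerodivisor $y^{-1}$, and $B$ is
a DVR.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Over $O$ the group $G$ is constant, and $A=f_*\cO_X\otimes O$ is a product of local
rings with $A^G=O$. As $O$ has no nontrivial idempotents, $G$ permutes the factors
transitively. Let $B$ be one factor, $n$ its rank and $H$ its stabilizer. Then
$A=\ind_H^GB$ and $B^H=O$. Since $B\otimes\overline\kappa$ is local, $H$ is the
geometric stabilizer of the closed point of $\Spec B$.

1)$\Leftrightarrow$2). Strict Henselization does not change regularity,
ramification indices or inseparable degrees. For a DVR $B$, the rank $n$ is the
product of the ramification index and the inseparable residue degree. So 1) is
condition b) of Lemma~\ref{disc}. Also $v_q(s_f)=[G:H]\,v(s_B)$ and
$\rk f=[G:H]\,n$, so 2) is condition a).

1)$\Rightarrow$3). We have $B=O[t]/(t^n-\pi)$, and $\Aut_OB$ is the cyclic group
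$\mu_n(O)$ of order $n$, acting by $t\mapsto\zeta t$. Since $B^H=O$, the map
$H\to\mu_n(O)$ is onto. Let $H_0$ be its kernel. Then $B=\bigoplus_{i<n}Ot^i$ is
the regular representation of $H/H_0$, and it is a torsor where $\pi\ne0$. In
particular $H_0$ is the geometric stabilizer of the generic point of $\Spec B$.
The isomorphism $A\simeq\ind_H^GO[t]/(t^n-\pi)$ is defined over an \'etale
neighborhood $U$ of $q$, and we take $\cB=\cO_U[t]/(t^n-\pi)$.

3)$\Rightarrow$1). The scheme $X_U$ is a disjoint union of copies of $\Spec\cB$.
The ramification index and residue degree of the DVR $\cB_{q'}$ have product
$|H/H_0|$, so both are invertible in $k(q)$.

Assume 1)--3). Then $\rk f=|G|/|H_0|$, so $\rk f=\rk G$ exactly when $H_0=1$, that
is, when $A_K$ is a $G$-torsor. In this case the geometric stabilizers over $q$ are
conjugate to $H$, which is cyclic of invertible order. Moreover
$A\simeq\ind_H^GO[H]=O[G]$ as representations, so $f$ is a $G$-cover near $q$ by
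Lemma~\ref{open}. Suppose instead that $G$ is constant and acts faithfully, and
that the generic fiber is connected. This fiber is \'etale by 2), so it is the
spectrum of a field. The action on that field is faithful, as $f_*\cO_X$ is
torsion free, and its invariants are $k(Y)$. Galois theory gives $\rk f=\rk G$.

From now on $G$ is linearly reductive, so that $|G|\in O^*$, and $\rk f=\rk G$.

1)$\Rightarrow$5). The map $f$ is a $G$-cover near $q$, hence on all of the
connected scheme $Y$ by Theorem~\ref{A}. The preimage of $\cZ_G$ is a closed
subscheme of the integral scheme $Y$ containing the generic point, so
$f\in\cZ_G(Y)$. The projection $A\to B$ identifies $(V\otimes A)^G$ with
$(V\otimes B)^H$, compatibly with the pairings. Choose a basis $(x_j)$ of $V_O$
made of eigenvectors of $H$. Then $(V\otimes B)^H$ and $(V^\vee\otimes B)^H$ have
bases $x_j\otimes t^{a_j}$ and $x_j^*\otimes t^{b_j}$, with $0\le a_j,b_j<n$ and
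$a_j+b_j\in\{0,n\}$. In these bases $\xi_{f,V}$ is diagonal with entries $1$ or
$\pi$, so $\pi$ kills its cokernel.

5)$\Rightarrow$4). We argue for each $V$ separately. Write $V_O=V_O^G\oplus V'$ as
representations. The map $\xi_{f,V}$ splits accordingly over $O$, and it is an
isomorphism on the first summand. So its cokernel is generated by $\rk V'$
elements. If $\pi$ kills it, its length $v_q(s_{f,V})$ is at most $\rk V'$.

4)$\Rightarrow$2). The inequality in 4) holds for $V=L$, even if $G$ is good and
we assume it only on $I_G$. Indeed, both sides are additive in $V_O$, and $L_O$ is
a direct sum of copies of the $V_O$ with $V\in I_G$, because the map
$\bigoplus_{V\in I_G}V\otimes\Hom^G(V,L)\to L$ is an isomorphism on geometric
fibers. Now choose a basis $(e_g)_{g\in G}$ of $L_O$ with $he_g=e_{hg}$. The
elements of $(L\otimes A)^G$ and $(L^\vee\otimes A)^G$ are the sums
$\sum_ge_g\otimes ga$ and $\sum_ge_g^*\otimes gb$ with $a,b\in A$. Their pairing is
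$\sum_gg(ab)\in O$. Since the trace is invariant and $\rk A=|G|$,
\[
\tr(ab)=|G|^{-1}\tr\Bigl(\sum_gg(ab)\Bigr)=\sum_gg(ab).
\]
So this pairing is the trace form, and
$v_q(s_f)=v_q(s_{f,L})\le|G|-1<\rk f$.
\end{proof}

\end{document}
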